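# On Dubrovin's conjecture and the Brauer classes of an exceptional collection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the symbol algebra $(u,v)_6$ over $K=\mathbb C(u,v)$. The algebras $K\times D$ and $D^{\otimes3}\times D^{\otimes4}$ have isomorphic noncommutative motives. We prove that if their classes also agree, modulo torsion, in the Grothendieck ring of smooth proper dg categories over $K$, then Dubrovin's conjecture is false: some variety stably birational to a Dolgachev surface has a full exceptional collection. Hence Dubrovin's conjecture implies a Jordan–Hölder theorem for the Brauer classes occurring in a full exceptional collection. We show that this Jordan–Hölder property fails for collections that are full only up to a phantom. We do not decide whether it holds for full ones.

## 1. Introduction

A smooth projective variety can be cut into elementary pieces in two ways. Its big quantum cohomology splits into local algebras at a generic parameter, and its derived category may split into semiorthogonal components. Dubrovin [D] predicted that the pieces are as small as possible on one side exactly when they are on the other. We use the formulation of [B, HMT].

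**Conjecture 1.1.** *A smooth projective complex variety $X$ has generically semisimple big quantum cohomology $QH(X)$ if and only if $D^b(X)$ has a full exceptional collection.*

The conjecture holds for toric varieties and rational surfaces, among others, and Ke [Ke] proved its analogue for orbi-curves. In these cases the two properties are established separately, and little is known about what a full exceptional collection forces in general. Semisimplicity implies rational connectedness [LZZ, Proposition 2.2]. Lin, Zhang and Zhang found stably irrational varieties with full exceptional collections, and conjectured that such a collection still forces rational connectedness [LZZ, Conjecture 1.10]. They proved this for threefolds of Picard number at most two. See [LZ] for surfaces with collections of line bundles.

A natural place to look for a counterexample is a Dolgachev surface $S$ of type $(2,3)$. This is an elliptic surface over the $\mathbb P^1$-orbifold $\mathbb P^1_{2,3}$, with $p_g=q=0$ and Kodaira dimension one. Some such surfaces have exceptional collections of maximal length [CL], and their derived categories then embed in categories with full exceptional collections [E]. In this article we transfer the search for a counterexample from $S$ to a single division algebra.

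For a field $k$, let $G(k)$ be the Grothendieck ring of smooth proper dg categories over $k$, with relations given by semiorthogonal decompositions (compare [BLL]). Put
$$K=\mathbb C(u,v),\qquad D_j=(u,v)_6^{\otimes j}\quad(j\in\mathbb Z/6),$$
and
$$x=[D_0]+[D_1]-[D_3]-[D_4]=(1-[D_3])(1-[D_4])\in G(K).$$
Since $D_3$ and $D_4$ have coprime indices, $x$ vanishes in the Grothendieck ring of noncommutative motives, by a theorem of Tabuada and Van den Bergh [TV].

**Theorem 1.2.** *Suppose that $x$ has finite order in $G(K)$. Then there are a Dolgachev surface $S$ and a smooth projective complex variety $X$, birational to $S\times\mathbb P^n$, such that $D^b(X)$ has a full exceptional collection. The variety $X$ is not rationally connected, and $QH(X)$ is not generically semisimple.*

Call a semiorthogonal sequence of subcategories of the form $\operatorname{Perf}(D_j)$ a *twisted exceptional collection*. Its *type* is the multiset of the indices $j$.

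**Corollary 1.3.** *Assume Conjecture 1.1, or only that varieties with full exceptional collections are rationally connected. Then $x$ has infinite order, and any two full twisted exceptional collections in a smooth proper dg category over $K$ have the same type.*

Motives determine only the reductions of the type modulo $2$ and modulo $3$. Thus Dubrovin's conjecture predicts an invariant of arbitrary noncommutative spaces over $K$ that no additive invariant detects. The next result shows that any proof of this prediction must use fullness in an essential way. By a *phantom* we mean a category whose identity functor has class zero in $K_0$.

**Proposition 1.4.** *There is a smooth proper dg category over $K$ with a full twisted exceptional collection, and with a second twisted exceptional collection of the same length and of different type whose orthogonal is a phantom.*

Our aim was to disprove Conjecture 1.1, and we fall short of it: we do not know whether $x$ has finite order. What we prove is that removing the phantom from Proposition 1.4, a problem about finite-dimensional dg algebras over one field, would be enough.

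The proof of Theorem 1.2 has three steps. First, up to exceptional objects, $D^b(S)$ is the derived category of an orbifold surface $\mathcal J$ twisted by a Brauer class $\delta$ of order $6$, while the twists by $1,\delta^3,\delta^4$ have full exceptional collections. Second, we prove a local-to-global principle: a relation at the generic point of $\mathcal J$ gives one on all of $\mathcal J$. The error terms are supported on curves of unknown genus. Multiplication by $x^2$ cancels them, and tensoring with a relative phantom turns this into a cancellation that uses only exceptional objects. Third, we realize these exceptional objects geometrically.

Several ingredients come from earlier work. The first step is an orbifold form of the twisted Fourier–Mukai transform of Căldăraru [C]. Lemma 2.3, and the use of Thomason's theorem on dense subcategories, are due to Efimov [E]. The relative phantom is built from Krah's phantom [Kr]. The third step is modelled on Orlov's geometric realization of gluings [O].

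Section 2 contains the categorical tools, and Section 3 constructs $(\mathcal J,\delta)$. Section 4 proves the local-to-global principle and Proposition 1.4. Section 5 proves Theorem 1.2 and Corollary 1.3.

## 2. Preliminaries

In this section the base $\mathcal Y$ is either the spectrum of a field $k\supset\mathbb C$ or a smooth proper Deligne–Mumford stack over $k=\mathbb C$. A *$\mathcal Y$-category* is a pretriangulated idempotent complete dg category, smooth and proper over $k$, with an action of $\operatorname{Perf}(\mathcal Y)$. Functors and semiorthogonal decompositions are $\mathcal Y$-linear. Every functor $F$ has adjoints $F^L$ and $F^R$. We write $[F]$ for its class in $K_0(\operatorname{Fun}(A,B))$.

### 2.1. Gluing

For $M:B\to A$, the gluing $\operatorname{Gl}(A,B,M)$ has objects $(a,b,\mu:a\to Mb)$ and morphism complexes
$$\operatorname{fib}\big(\operatorname{Hom}(a,a')\oplus\operatorname{Hom}(b,b')\to\operatorname{Hom}(a,Mb')\big).\tag{1}$$
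It is a $\mathcal Y$-category with a decomposition $\langle A,B\rangle$, and every decomposition arises in this way [O]. Two functors $z_i:T_i\to B$ define a functor
$$\operatorname{Gl}(T_1,T_2,z_1^Rz_2)\to B,\qquad(t_1,t_2,\mu)\mapsto\operatorname{cone}(z_1t_1\to z_2t_2).\tag{2}$$
It restricts to $z_1[1]$ and $z_2$, and is an isomorphism on morphisms from $T_1$ to $T_2$.

Let $\mathfrak T$ be a class of $\mathcal Y$-categories closed under gluing. Write $I_{\mathfrak T}$ for the functors that factor through a member of $\mathfrak T$. They are stable under adjoints and under composition with arbitrary functors.

**Lemma 2.1.** *The members of $I_{\mathfrak T}$ form a triangulated subcategory of $\operatorname{Fun}(A,B)$.*

*Proof.* A morphism $z_1y_1\to z_2y_2$ is adjoint to a morphism $y_1\to z_1^Rz_2y_2$. This defines a functor from $A$ to the gluing in (2). Its composite with (2) is the cone of the given morphism. ∎

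### 2.2. From retracts to embeddings

**Lemma 2.2.** *Let $s:A\to B$ and $\pi:B\to A$ satisfy $\pi s\cong\mathrm{id}$, and let $\theta:s\to\pi^R$ be the adjoint morphism. If $\operatorname{fib}\theta\in I_{\mathfrak T}$, then there are $T\in\mathfrak T$ and a fully faithful functor $A\to\operatorname{Gl}(B,T,M)$ with first component $s$.*

*Proof.* Write $\operatorname{fib}\theta=zy$ with $y:A\to T$ and $z:T\to B$. Put $R=s^Rs$, $R'=y^Ry$ and $N=s^Rzy$. The composite $\mathrm{id}\to R\to s^R\pi^R$ is an isomorphism, so $R=\mathrm{id}\oplus N$. Define $M$ as the pushout of
$$z\longleftarrow zyy^R\longrightarrow sy^R,$$
and let $\mu$ be the composite $s\to sy^Ry\to My$. By (1), the functor $(s,y,\mu)$ is fully faithful if the square
$$\begin{matrix}\mathrm{id}&\to&R\\ \downarrow&&\downarrow\\ R'&\to&s^RMy\end{matrix}$$
is cocartesian.

Now $s^RMy$ is the pushout of $N\leftarrow NR'\to RR'=R'\oplus NR'$. Hence $s^RMy=R'\oplus N$, and the bottom arrow is the first inclusion. By the triangle identity for $y$, the right arrow restricts on $N\subset R$ to the second inclusion. So the cones of the two rows are identified. ∎

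We will obtain $s$ and $\pi$ as follows. Suppose $F:A\to B$ satisfies $\operatorname{cone}(\mathrm{id}\to F^RF)=zy$, where $y:A\to T$ and $T\in\mathfrak T$. Then $\mathrm{id}=\operatorname{fib}(F^RF\to zy)$. The proof of Lemma 2.1 gives a gluing $B'=\langle B,T\rangle$ and functors
$$s=(F,y,\mu):A\to B',\qquad\pi:B'\to A,\qquad\pi s\cong\mathrm{id}.\tag{3}$$

### 2.3. Subexceptional categories

Here $\mathcal Y=\operatorname{Spec}k$. A category is *exceptional* if it has a full collection of exceptional objects with endomorphism ring $k$. We use Thomason's theorem [Th]: a strictly full dense triangulated subcategory consists of exactly those objects whose classes lie in the image of its $K_0$.

**Lemma 2.3** (Efimov). *The following are equivalent.*

1. *$A$ is an admissible subcategory of an exceptional category.*
2. *$\mathrm{id}_A$ factors through an exceptional category.*
3. *$[\mathrm{id}_A]$ is an integer combination of classes of functors that factor through exceptional categories.*

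*Proof.* Let $\mathfrak T$ be the class of exceptional categories. Since $A$ is smooth, $I_{\mathfrak T}$ is dense in $\operatorname{Fun}(A,A)$, so Thomason's theorem gives (3)⇒(2). Under (2), every functor out of $A$ lies in $I_{\mathfrak T}$, so Lemma 2.2 gives (1). The implications (1)⇒(2)⇒(3) are clear. ∎

We call such categories *subexceptional*. They include all phantoms, and are closed under gluing and under admissible subcategories. Let $G_0(k)$ be the group generated by them, with the relations coming from semiorthogonal decompositions and the relation $[\operatorname{Perf}k]=0$.

Write $A\preceq C$ if $C$ has a decomposition into a copy of $A$ and exceptional objects. By mutation, the exceptional objects can be moved to either end.

**Lemma 2.4.** *If $[A]=0$ in $G_0(k)$, then $A\preceq C$ for some exceptional $C$.*

*Proof.* The relation $\preceq$ is transitive. If $C_i=\operatorname{Gl}(A,E_i,M_i)$ with $E_1,E_2$ exceptional, then $C_i\preceq\operatorname{Gl}(A,E_1\oplus E_2,M_1\oplus M_2)$. So having a common upper bound is an equivalence relation $\sim$, compatible with direct sums.

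We claim that $\operatorname{Gl}(A,B,M)\sim A\oplus B$ when $A$ is subexceptional. Write $M=zy$ with $y:B\to E$, $z:E\to A$ and $E$ exceptional. The category $H=\operatorname{Gl}(A,E,z)$ has decompositions
$$H=\langle E',A\rangle=\langle E,A'\rangle,\qquad E'=\{(ze,e,\mathrm{id})\},\quad A'=\{(a,z^La,\mathrm{unit})\}.$$
Glue $B$ to $H$ by $b\mapsto(zyb,yb,\mathrm{id})$. In the result, $A$ and $B$ are completely orthogonal, while $\langle A',B\rangle\simeq\operatorname{Gl}(A,B,M)$. This proves the claim.

By Lemma 2.3(1), the $\sim$-classes of subexceptional categories therefore form a group. This group receives a homomorphism from $G_0(k)$, so $[A]=0$ implies $A\sim0$. ∎

Finally, let $P$ be Krah's phantom [Kr]. It is nonzero, and is the orthogonal of $13$ exceptional objects in a category $E_P$ having a full exceptional collection of length $13$. In particular $[\mathrm{id}_P]=0$. Comparing the two decompositions of $E_P\otimes T$ gives
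$$[P\otimes T]=0\tag{4}$$
in each Grothendieck group used below, whenever $T$ is one of its generators.

## 3. Dolgachev surfaces as twisted orbifolds

In this section we prove the following.

**Proposition 3.1.** *There are a smooth proper Deligne–Mumford surface $\mathcal J$, with trivial generic stabilizer and projective coarse space, and a class $\delta\in H^2(\mathcal J,\mu_6)$, such that:*

1. *every stabilizer is a $2$-group or a $3$-group;*
2. *$\operatorname{Perf}(\mathcal J,\delta^j)$ is exceptional for $j=0,2,3,4$;*
3. *$D^b(S)\preceq\operatorname{Perf}(\mathcal J,\delta)$ for a Dolgachev surface $S$ of type $(2,3)$.*

### 3.1. The Fourier–Mukai transform

Let $J\to\mathbb P^1$ be a rational elliptic surface with a section and twelve nodal fibres, and let $E$ be its generic fibre. Choose two critical values $t_2,t_3$. Let $\mathscr C=\mathbb P^1_{2,3}$ have an orbifold point of order $m$ at $t_m$.

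In a chart over $t_m$, the stack $J\times_{\mathbb P^1}\mathscr C$ has an $A_{m-1}$ singularity. Let $\widetilde J$ be its minimal resolution, and let $\mathcal J$ be the smooth stack obtained by replacing these singularities by their quotient stacks. The stabilizers of $\mathcal J$ over $t_m$ are subgroups of $\mu_m^2$, which gives (1).

The smooth locus $\mathcal G$ of $\widetilde J\to\mathscr C$ is the Néron model of $E$. Its identity component $\mathcal G^0$ is the complement of finitely many points in $\mathcal J$.

The fibres of $\mathcal G^0$ are irreducible. Hence the rigidified Poincaré bundle on $E\times E$ extends uniquely to a line bundle on $\mathcal G\times_{\mathscr C}\mathcal G^0$ rigidified along $\mathcal G\times0$. Let $\mathcal U$ be its reflexive extension to $\widetilde J\times_{\mathscr C}\mathcal J$, across a locus of codimension two. A local section $g$ of $\mathcal G$ gives a line bundle $L_g$ on $\mathcal G^0$, which extends to $\mathcal J$. Uniqueness gives canonical, compatible isomorphisms
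$$L_{g+g'}\cong L_g\otimes L_{g'},\qquad(t_g\times1)^*\mathcal U\cong\mathcal U\otimes L_g,\tag{5}$$
where $t_g$ is translation by $g$.

**Lemma 3.2.** *The kernel $\mathcal U$ defines an equivalence $\operatorname{Perf}(\widetilde J)\to\operatorname{Perf}(\mathcal J)$.*

*Proof.* This can be checked over the strict henselizations of $\mathscr C$. Away from $t_2,t_3$ it is the Fourier–Mukai transform for a fibration with integral fibres [BK].

Over $t_m$, the surface $\widetilde J$ has a fibre of type $I_m$. Choose a section of order $m$ generating the component group. It acts freely. The quotient $\lambda:\widetilde J\to W$ is étale, and $W$ is regular with a fibre of type $I_1$. Write $\lambda_*\mathcal O=\bigoplus_hM_h$. The $M_h$ are line bundles of degree zero, so they correspond to sections $h$ of $W$. These sections form the kernel $\mu_m$ of the dual isogeny. Translation by $\mu_m$ is free away from the node and has weights $(1,-1)$ at the node. Hence $[W/\mu_m]=\mathcal J$.

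The Fourier–Mukai transform of $W$, with kernel $\mathcal U_W$, exchanges tensoring by the $M_h$ with translation by $\mu_m$. It therefore identifies the two equivariant categories, which are $\operatorname{Perf}(\widetilde J)$ and $\operatorname{Perf}(\mathcal J)$. The resulting kernel pulls back to $(\lambda\times1)^*\mathcal U_W$ on $\widetilde J\times W$. So it is a maximal Cohen–Macaulay sheaf, trivial along $\mathcal G\times0$, and generically the Poincaré bundle. It is therefore $\mathcal U$. ∎

### 3.2. Proof of Proposition 3.1

Represent $\tau\in H^1(\mathscr C,\mathcal G)$ by a cocycle $g_{ij}$. Regluing $\widetilde J$ by these translations gives a smooth proper stack $\mathcal S_\tau$. The line bundles $L_{g_{ij}}$ define a gerbe on $\mathcal J$. By (5) and Lemma 3.2, we obtain a homomorphism $\gamma:H^1(\mathscr C,\mathcal G)\to H^2(\mathcal J,\mathbb G_m)$ with
$$\operatorname{Perf}(\mathcal S_\tau)\simeq\operatorname{Perf}(\mathcal J,\gamma(\tau)).$$

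Since $J$ is rational, Ogg–Shafarevich theory identifies $H^1(\mathbb C(t),E)$ with the direct sum of its local versions [CD, Chapter V]. At a nodal fibre the local group is $\mathbb Q/\mathbb Z$, and its elements of order $m$ split over the extension of degree $m$. Let $\tau_m$ have local component $1/m$ at $t_m$ and $0$ elsewhere. It is étale locally trivial on $\mathscr C$, so it lies in $H^1(\mathscr C,\mathcal G)$. Let $\delta$ be a lift of $\gamma(\tau_2+\tau_3)$ to $H^2(\mathcal J,\mu_6)$.

Let $S_\tau$ be the relatively minimal elliptic surface with generic fibre $\tau$. The stabilizers of $\mathcal S_\tau$ have order at most $3$, and its stacky locus lies over $t_2$ and $t_3$. This locus is therefore a disjoint union of points and smooth rational curves. The decompositions of Ishii and Ueda for root stacks and for quotient surface singularities [IU], together with the blow-up formula, give $D^b(S_\tau)\preceq\operatorname{Perf}(\mathcal S_\tau)$.

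For $\tau=0,\tau_2,\pm\tau_3$, the surface $S_\tau$ has $\chi(\mathcal O)=1$ and at most one multiple fibre, so it is rational. This gives (2). For $\tau=\tau_2+\tau_3$, it has multiple fibres of multiplicities $2$ and $3$, and its canonical class is numerically one sixth of a fibre. This gives (3). ∎

Property (1) will be used through the next lemma.

**Lemma 3.3.** *Let $Z\subsetneq\mathcal J$ be closed and irreducible. There are an open $U$ meeting $Z$ and an étale map $V\to U$, an isomorphism over $Z\cap U$, such that $\delta^3$ or $\delta^4$ is trivial on $V$.*

*Proof.* Let $p\in J$ be the image of the generic point of $Z$. Choose $\ell\in\{2,3\}$ prime to the order of its stabilizer. Then
$$H^2(\mathcal J\times_J\operatorname{Spec}\mathcal O_p^h,\mu_\ell)=H^2(\mathcal O^h_p,\mu_\ell)=H^2(\kappa(p),\mu_\ell).$$
The last group vanishes by Tsen's theorem. Now spread out. ∎

## 4. From the generic point to the surface

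Let $R=\mathbb Z[\delta]/(\delta^6-1)$. In this section $x$ denotes $(1-\delta^3)(1-\delta^4)\in R$.

### 4.1. Supports

Let $\mathfrak G$ be the class of admissible subcategories of iterated gluings of $\mathcal J$-categories $\operatorname{Perf}(Y)$, where $Y$ is smooth over $\mathbb C$ and $Y\to\mathcal J$ is projective. Let $\mathsf M$ be its Grothendieck group. The category $\operatorname{Perf}(\mathcal J,\delta^j)$ is admissible in that of a Severi–Brauer fibration. So twisting preserves $\mathfrak G$ and makes $\mathsf M$ an $R$-module.

For closed $Z\subset\mathcal J$ with complement $U$, let $\mathfrak G_Z$ consist of the $T\in\mathfrak G$ with $T_U=0$. Let $\mathsf M_Z\subset\mathsf M$ be the subgroup that they generate.

**Lemma 4.1.** *Let $A,B\in\mathfrak G$.*

1. *Every functor $A_U\to B_U$ extends to a functor $A\to B$. So does every functor between the generic fibres.*
2. *A functor $A\to B$ that vanishes over $U$ belongs to $I_{\mathfrak G_Z}$.*

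*Proof.* Suppose first that $A=\operatorname{Perf}(Y)$ and $B=\operatorname{Perf}(Y')$. Functors then correspond to bounded coherent complexes on the derived fibre product $Y\times_{\mathcal J}Y'$ [BNP]. Such complexes extend, which gives (1).

By dévissage and resolution of singularities, a complex supported over $Z$ is an iterated extension of pushforwards of perfect complexes from smooth stacks $Y''$ lying over $Z$. Each such pushforward defines a functor factoring through $\operatorname{Perf}(Y'')\in\mathfrak G_Z$. Lemma 2.1 gives (2).

A functor between iterated gluings is an iterated extension of functors between their components. This gives (2) for gluings. It also gives (1), because a morphism $F_U\to F'_U$ extends to $F\otimes\mathcal I_Z^n\to F'$ for large $n$. For admissible subcategories, compose with the inclusions and projections. ∎

**Proposition 4.2.** *If $A,B\in\mathfrak G$ and $A_U\simeq B_U$, then $[A]-[B]\in\mathsf M_Z$.*

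*Proof.* Extend the equivalence to $F:A\to B$. By Lemma 4.1(2), the cone of $\mathrm{id}\to F^RF$ lies in $I_{\mathfrak G_Z}$, so we have $s$ and $\pi$ as in (3). Over $U$ they are inverse equivalences. Hence $\operatorname{fib}(s\to\pi^R)$ vanishes over $U$ and lies in $I_{\mathfrak G_Z}$.

Lemma 2.2 now embeds $A$ in a category $\langle B,T\rangle$ with $T\in\mathfrak G_Z$. The embedding is an equivalence over $U$, so its orthogonal $T'$ lies in $\mathfrak G_Z$. Thus $[A]-[B]=[T]-[T']$. ∎

**Corollary 4.3.** *We have $x^2\,\mathsf M_Z=0$ for every closed $Z\ne\mathcal J$.*

*Proof.* Let $T\in\mathfrak G_Z$. Remove a nowhere dense closed subset $Z'\subset Z$, so that $Z\setminus Z'$ is a disjoint union of irreducible pieces, each with a neighbourhood as in Lemma 3.3. Over $\mathcal J\setminus Z'$, the category $T$ is the direct sum of its parts supported on these pieces.

By excision, each part is unchanged by base change to the corresponding $V$. So twisting by $\delta^3$ or by $\delta^4$ acts trivially on it and on its twists. In either case
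$$T\oplus\delta T\simeq\delta^3T\oplus\delta^4T\qquad\text{over }\mathcal J\setminus Z'.$$
Hence $x[T]\in\mathsf M_{Z'}$ by Proposition 4.2. The set $Z'$ is finite, and the same argument gives $x\mathsf M_{Z'}\subset\mathsf M_\emptyset=0$. ∎

### 4.2. A relative phantom

Tensor product makes $\Lambda=\bigoplus_{j\in\mathbb Z/6}\Lambda_j$, with $\Lambda_j=K_0(\mathcal J,\delta^j)$, a commutative graded ring.

**Lemma 4.4.** *The groups $\Lambda_3$ and $\Lambda_4$ generate the unit ideal of $\Lambda$.*

*Proof.* Suppose that a maximal ideal $\mathfrak m$ contains both. Taking powers, it contains $\Lambda_j$ for all $j\ne0$.

We show, by induction on the dimension of the support, that $\mathfrak m$ contains the class of every untwisted torsion sheaf $\mathcal F$. We may assume that the support $Z$ is irreducible. Lemma 3.3 gives a line bundle $\ell$ on $V$, twisted by $\delta^3$ or $\delta^4$. Choose twisted sheaves $\mathcal F_\pm$ supported on $Z$ that agree with $\mathcal F\otimes\ell^{\pm1}$ near its generic point. Then $[\mathcal F]^2-[\mathcal F_+][\mathcal F_-]$ is a combination of sheaves with smaller support. Hence $[\mathcal F]\in\mathfrak m$.

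At the generic point, the index of $\delta^3$ is a power of $2$. So there is a $\delta^3$-twisted bundle $\mathcal E$ whose rank is a power of $2$. The class $[\mathcal E][\mathcal E^\vee]\in\mathfrak m$ equals $(\operatorname{rk}\mathcal E)^2$ modulo torsion sheaves, so $2\in\mathfrak m$. Using $\delta^4$ we get $3\in\mathfrak m$, a contradiction. ∎

Thus $1\in\Lambda_3\Lambda_3+\Lambda_2\Lambda_4$. It follows that the class of the identity of $\operatorname{Perf}(\mathcal J,\delta^{\pm1})$ is a sum of classes of functors factoring through the categories in Proposition 3.1(2). By Lemma 2.3, all six twisted categories are subexceptional. We get a homomorphism
$$\psi:R\to G_0(\mathbb C),\quad\delta^j\mapsto[\operatorname{Perf}(\mathcal J,\delta^j)],\qquad\text{with}\quad\psi(x)=[D^b(S)].\tag{6}$$

The *type* of an iterated gluing of categories $\operatorname{Perf}(\mathcal J,\delta^j)$ is the sum in $R$ of the corresponding $\delta^j$. Let $\mathfrak P$ be the class of iterated gluings of the categories $P\otimes\operatorname{Perf}(\mathcal J,\delta^j)$.

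**Proposition 4.5.** *There is a $\mathcal J$-category with two decompositions $\langle A,\mathcal P\rangle=\langle B,T\rangle$, such that $T\in\mathfrak P$, $[\mathrm{id}_{\mathcal P}]=0$, and $A,B$ are iterated gluings of twisted categories with*
$$\operatorname{type}B-\operatorname{type}A=p:=2(1-\delta^3)^r(1-\delta^4)^{r'},\qquad r,r'\ge1.$$

*Proof.* Choose $r$ elements of $\Lambda_3$ and $r'$ elements of $\Lambda_4$ that generate the unit ideal. Their Koszul complex is a contractible complex of graded free $\Lambda$-modules, so its odd and even parts are isomorphic. This gives direct sums $A_0,B_0$ of twisted categories, with $\operatorname{type}B_0-\operatorname{type}A_0=p/2$, and an invertible class $f\in K_0(\operatorname{Fun}(A_0,B_0))$.

We first replace $f$ by an isometry. For such direct sums, taking right adjoints is an anti-involution $*$ on classes. Put $h=f^*f$ and $g=(f^*)^{-1}$, so that $g^*g=h^{-1}$. Choose $M:B_0\to B_0$ with
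$$f^*[M]g=h+h^{-1}-1,$$
and set $B=\operatorname{Gl}(B_0,B_0,M)$. Let $a,b:A_0\to B$ be functors with $\mu=0$ whose components have classes
$$(a_1,a_2)=(f,g),\qquad(b_1,b_2)=\big(fh^{-1},\,g(h^{-1}-1)\big).$$
By (1), $[b^Ra]=b_1^*a_1+b_2^*a_2-b_1^*[M]a_2$, and similarly for the other pairs. Substitution gives
$$[a^Ra]=[b^Rb]=1,\qquad[b^Ra]=0.$$
Let $A=\operatorname{Gl}(A_0,A_0,a^Rb)$, and let $F:A\to B$ be the functor (2). The last display shows that $[F^RF]=1$. Moreover $[F]$ is invertible, because
$$\begin{pmatrix}1&h^{-1}\\1&h^{-1}-1\end{pmatrix}$$
has commuting entries and determinant $-1$.

Every functor in $I_{\mathfrak P}$ has class zero. For $0\ne q\in P$, any functor $H$ out of $A$ is a summand of $H\otimes\operatorname{Hom}(q,q)$, which factors through $P\otimes A\in\mathfrak P$. By Thomason's theorem, a functor out of $A$ lies in $I_{\mathfrak P}$ exactly when its class is zero.

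We may therefore form $s$ and $\pi$ as in (3). Since the added component is a phantom, $[s]$ is invertible and $[s^Rs]=1$. Hence $[\pi]=[s^R]=[s]^{-1}$. Taking right adjoints in $[s][\pi]=1$ gives $[\pi^R]=[s]$, so $\operatorname{fib}(s\to\pi^R)\in I_{\mathfrak P}$.

Lemma 2.2 embeds $A$ in a category $\langle B,T\rangle$ with $T\in\mathfrak P$. The class of the embedding is invertible. So the projection onto its orthogonal $\mathcal P$ has class zero. ∎

### 4.3. The local-to-global principle

**Proposition 4.6.** *If the hypothesis of Theorem 1.2 holds, then $[D^b(S)]$ has finite order in $G_0(\mathbb C)$.*

*Proof.* Let $N\ge1$ annihilate the element $x\in G(K)$, and let $L=\mathbb C(J)$.

*Step 1: specialization to $L$.* By de Jong's period-index theorem [dJ], $\delta^3_L$ and $\delta^4_L$ have indices dividing $2$ and $3$. By Wedderburn's theorem on algebras of degree three, they are symbols $(a,b)_2$ and $(c,d)_3$. Hence $\delta_L=(a^3c^2,b^3d^4)_6$.

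The relation $Nx=0$ involves finitely many smooth proper categories and decompositions. It therefore spreads out over a dense open subset of $\operatorname{Spec}\mathbb C[u^{\pm1},v^{\pm1}]$ [To]. After multiplying the two entries of the symbol by general constants, we can pull it back to $L$. Thus $Nx=0$ in $G(L)$, with $\delta$ mapped to $\delta_L$.

*Step 2: a relation on $\mathcal J$.* By (4) and Proposition 4.5, $[\mathcal P_L]$ is the image of $p$ in $G(L)$. Since $x$ divides $p$, we have $N[\mathcal P_L]=0$. Tensoring with the phantom $\mathcal P_L$ defines a homomorphism $G(L)\to G_0(L)$. Hence the generic fibre of
$$Q=(\mathcal P\otimes_{\mathcal J}\mathcal P)^{\oplus N}$$
has class zero in $G_0(L)$.

By Lemma 2.4, some gluing of $Q_L$ with $n$ exceptional objects is exceptional. Its full collection has length $n$, since $K_0(Q_L)=0$. Extend both gluings over $\mathcal J$ by Lemma 4.1(1). This gives $C_1,C_2\in\mathfrak G$ with equivalent generic fibres and $[C_1]-[C_2]=[Q]$. The generic equivalence extends to a functor, which is an equivalence over a dense open set. Proposition 4.2 and Corollary 4.3 give $x^2[Q]=0$. By (4), this reads
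$$Nx^2p^2\,[\operatorname{Perf}\mathcal J]=0\quad\text{in }\mathsf M.\tag{7}$$

*Step 3: a relation in $G_0(\mathbb C)$.* For $T\in\mathfrak G$, the category $\mathcal P\otimes_{\mathcal J}T$ is admissible in a gluing of twists of $T$ and of $P\otimes T$. So it is smooth and proper over $\mathbb C$. It is a phantom, hence subexceptional. We obtain a homomorphism
$$\mathsf M\to G_0(\mathbb C),\qquad[T]\mapsto[\mathcal P\otimes_{\mathcal J}T].$$
By (4) and Proposition 4.5, it sends $y[\operatorname{Perf}\mathcal J]$ to $\psi(yp)$ for every $y\in R$. So (7) shows that $\psi$ vanishes on the ideal $(Nx^2p^3)$.

The ring $R\otimes\mathbb Q$ is a product of fields, and $x$ and $p$ vanish in the same factors. This ideal therefore contains a nonzero integer multiple of $x$. Now apply (6). ∎

### 4.4. Proof of Proposition 1.4

Over $K$, the analogue of Lemma 4.4 is immediate, because $D_3$ and $D_4$ have indices $2$ and $3$. So the proof of Proposition 4.5 applies with $(\operatorname{Spec}K,D_1)$ in place of $(\mathcal J,\delta)$.

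In the resulting category, enlarge each component $P\otimes\operatorname{Perf}(D_j)$ of $T$ to $E_P\otimes\operatorname{Perf}(D_j)$, extending the gluing functors by means of the projection $E_P\to P$. Let $y\in R$ be the sum of the elements $13\,\delta^j$ over these components. The enlarged category has a full twisted exceptional collection of type $\operatorname{type}B+y$. After mutations, it also has one of type $\operatorname{type}A+y$ whose orthogonal is equivalent to $\mathcal P$. The two types differ by $p$, which is nonzero and has augmentation zero. ∎

## 5. From categories to varieties

In this section we realize the exceptional objects of Lemma 2.4 geometrically. Projective bundles $\pi:\mathbb P(V)\to Y$ are normalized by $\pi_*\mathcal O(1)=V$.

### 5.1. Geometric realization

**Lemma 5.1.** *Let $Y$ be a smooth projective variety and $W\in D^b(Y)$. There is a vector bundle $V$ of rank at least two on some $Y\times(\mathbb P^1)^l$, $l\ge1$, whose derived pushforward to $Y$ is a shift of $W$.*

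*Proof.* Represent $W$ by a complex of bundles $W^a\to\cdots\to W^b$. If $a<b$, pull it back to $Y\times\mathbb P^1$ and replace its last two terms by the kernel of the surjection
$$W^{b-1}\oplus\big(W^b\boxtimes\mathcal O(-1)^{\oplus2}\big)\to W^b.$$
This shortens the complex and preserves the pushforward. Repeat until one term is left. Adding summands that have degree $-1$ on one factor $\mathbb P^1$ raises the rank without changing the pushforward. ∎

It follows, as in [O], that every exceptional category $E$ satisfies $E\preceq D^b(Z)$ for some tower $Z$ of projective bundles over a point. Indeed, write $E=\langle E',e\rangle$ and suppose $E'\preceq D^b(Z')$. Apply Lemma 5.1 to the object of $E'$ representing $\operatorname{Hom}(-,e)$, and take $Z=\mathbb P(V)$. Then $E'$ and $\mathcal O(1)$ generate a copy of $E$ with exceptional complement. Every such tower has a full exceptional collection of line bundles.

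**Proposition 5.2.** *Let $X_0$ be a smooth projective variety of dimension at least two with $\mathcal O_{X_0}$ exceptional. Suppose that $D^b(X_0)$ is subexceptional and has class zero in $G_0(\mathbb C)$. Then there is a smooth projective $X\to X_0$, birational over $X_0$ to $X_0\times\mathbb P^n$, with a full exceptional collection.*

*Proof.* Write $D^b(X_0)=\langle\mathcal O,A\rangle$. By Lemma 2.4, some $\operatorname{Gl}(A,E,M)$ with $E$ exceptional is itself exceptional. Choose a tower $Z$ with $E\preceq D^b(Z)$. Let $W\in D^b(X_0\times Z)$ be the kernel of the composite
$$D^b(Z)\to E\xrightarrow{M}A\to D^b(X_0).$$
Lemma 5.1 gives a bundle on $X_0\times Z'$, where $Z'=Z\times(\mathbb P^1)^l$. Let $G_1,\dots,G_m$ be a full exceptional collection of line bundles on $Z'$.

Let $\sigma:X_1\to X_0$ be the blow-up of $m$ points, and let $L_i$ be the line bundle of the $i$-th exceptional divisor. The $L_i$ are mutually orthogonal exceptional objects, and $R\sigma_*L_i=\mathcal O$. By the blow-up formula and mutations through $\mathcal O$, we have $D^b(X_1)=\langle\mathcal E_0,A\rangle$, where $\mathcal E_0$ has a full exceptional collection containing $L_m,\dots,L_1$ in this order.

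Pull the bundle back to $Y=X_1\times Z'$ and add a line bundle $N\boxtimes\mathcal O_{\mathbb P^1}(-1)$. Choose $N$ so that the resulting bundle $V$ has $\det V\otimes\omega_Y$ pulled back from $Z'$. Put
$$X=\mathbb P(V),\qquad\mathcal E=\mathcal E_0\boxtimes D^b(Z'),\qquad\mathcal A=A\boxtimes D^b(Z').$$
If $\rho=\operatorname{rk}V$, then $\mathcal E\otimes\omega_X^{-1}=\mathcal E(\rho)$. Moving the first component of the projective bundle decomposition to the end gives
$$D^b(X)=\langle\mathcal A,\mathcal E(1),\ \mathcal A(1),\mathcal E(2),\ \dots,\ \mathcal A(\rho-1),\mathcal E(\rho)\rangle.$$
So it suffices to show that $\langle\mathcal A,\mathcal E(1)\rangle$ is exceptional.

Set $A_i=A\boxtimes G_i$ and $E_i=\big(L_i\boxtimes(G_i\otimes E)\big)(1)$. Since $G_i\otimes E\preceq D^b(Z')$, we have
$$\langle A_1,\dots,A_m,E_m,\dots,E_1\rangle\preceq\langle\mathcal A,\mathcal E(1)\rangle.$$
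For $a\in A$ and $e\in E$, the projection formula identifies
$$\operatorname{Hom}_Y\big(\sigma^*a\boxtimes G_i,\ (L_i\boxtimes(G_i\otimes e))\otimes V\big)$$
with a fixed shift of $\operatorname{Hom}(a,Me)$, naturally in $a$ and $e$. Hence $\langle A_i,E_i\rangle\simeq\operatorname{Gl}(A,E,M)$ is exceptional.

Finally, put $C_{m+1}=0$ and $C_i=\langle A_i,C_{i+1},E_i\rangle$. If $C_{i+1}$ is exceptional, then mutating it past $E_i$ shows that $C_i$ is exceptional. So $C_1$ is exceptional, as required. ∎

### 5.2. Proof of Theorem 1.2

By Proposition 4.6, $N[D^b(S)]=0$ in $G_0(\mathbb C)$ for some $N\ge1$. Apply Proposition 5.2 to $X_0=S\times\mathbb P^{N-1}$. We obtain a variety $X$ with a full exceptional collection, birational to $S\times\mathbb P^n$, with a surjective morphism to $S$.

The surface $S$ has Kodaira dimension one, so no rational curve passes through a very general point of $S$. Hence no connected genus-zero curve in $X$ meets two distinct very general fibres. In particular, $X$ is not rationally connected. If $\phi\in H^4(X)$ is the class of a fibre, then every genus-zero Gromov–Witten invariant with two insertions $\phi$ vanishes. Thus $\phi\ne0$ and $\phi\star_{\mathbf t}\phi=0$ for all $\mathbf t$, so $QH(X)$ is not generically semisimple. ∎

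### 5.3. Proof of Corollary 1.3

By Theorem 1.2, $x$ has infinite order. Let $y\in R$ be the difference of the types of two full twisted exceptional collections in one category. Then $y$ maps to zero in $G(K)$.

Over $K(u^{1/3})$, the algebra $D_j$ is split for even $j$ and has index $2$ for odd $j$. The rank of $K_0$ and the determinant of the Euler form over this field therefore determine the numbers of even and of odd indices. Working over $K(u^{1/2})$, and twisting by each $D_i$, determines in the same way the number of indices in each class modulo $3$.

So $y$ vanishes at every non-faithful character of $\mathbb Z/6$. If $y\ne0$, it is nonzero at both faithful characters, because they are conjugate. The ideal $(y)\subset R$ then contains a nonzero integer multiple of $(1-\delta^3)(1-\delta^4)$. This would give $x$ finite order in $G(K)$. Hence $y=0$. ∎
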